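\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\EE{\mathbf E}
\def\cA{\mathcal A}
\def\cK{\mathcal K}
\def\lan{\langle}
\def\ran{\rangle}
\def\p{\partial}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\title[Universality of the inertial range in burgulence]{Kolmogorov's second similarity hypothesis for stochastic Burgers equation: the inertial range does not depend on the dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study stationary solutions of the space-periodic stochastic Burgers equation whose dissipation is a Fourier multiplier, such as the usual viscosity, a hyperviscosity of any real order, or a sum of these. We prove that in the inertial range the energy spectrum and all structure functions of order $p>1$ have exact asymptotics. These asymptotics, constants included, are the same for all such dissipations. The proof uses no maximum principle, and it deduces all the asymptotics from the 4/5-law.
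\end{abstract}

\maketitle

\section{The second similarity hypothesis}

The second similarity hypothesis of the K41 theory (see \cite{Fr}) concerns increments of a turbulent velocity field over distances from the inertial range. It makes two claims about their statistics: they do not depend on the viscosity, and they depend on the force only through the rate of dissipation of energy. Landau objected to the second claim. The first is commonly accepted in an even stronger form: the inertial range should not feel \emph{by which mechanism} the energy is removed at small scales. For this reason numerical experiments often replace $-\nu\Delta$ by a hyperviscosity $\nu(-\Delta)^\alpha$, $\alpha>1$. For Burgers turbulence (burgulence) see e.g. \cite{CY}.

Our goal is to prove this stronger form of the hypothesis for the equation
\be\label{B}
u_t+uu_x+Au=\p_t\xi(t,x),\qquad x\in S^1=\R/\Z,\qquad \textstyle\int u\,dx=0 .
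\ee
Here $\xi$ is a Wiener process, smooth in $x$, and $Ae^{ikx}=a(k)e^{ikx}$. The admissible symbols $a$ include $\nu|k|^{2\alpha}$ for any real $\alpha\ge1$, and finite sums of these. Define the \emph{dissipation scale} $\eta$ by $\eta\,a(1/\eta)=1$, so that $\eta=\nu^{1/(2\alpha-1)}$ for $a=\nu|k|^{2\alpha}$. We show that for any stationary solution and any $p>1$
\be\label{main}
\EE\int|u(t,x+l)-u(t,x)|^p\,dx=(C_p+o(1))\,l\qquad\text{as }\ l\to0,\ \ \eta/l\to0 .
\ee
The constant $C_p\in(0,\infty)$ \emph{does not depend on $A$}. It is the mean sum of the $p$-th powers of the shock sizes in the stationary entropy solution of the inviscid equation. In the same range the energy spectrum obeys the $k^{-2}$-law, again with a constant independent of $A$.

For the usual viscosity the order of magnitude of the moments \eqref{main} was found by Boritchev \cite{Bor}; see the book \cite{BK}. Gao and Kuksin \cite{GK} obtained an exact asymptotic for the signed third moment, the 4/5-law for burgulence. They asked whether other moments have asymptotics with force-dependent constants, and the case $\alpha=1$ of \eqref{main} shows that they do. The expression of structure functions through shock sizes appears in the work of E and Vanden Eijnden \cite{EV} on the inviscid limit. For an individual entropy solution see \cite{Ham}. In \eqref{main}, however, $l$ and $\eta$ go to zero together.

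The results of \cite{Bor,BK,GK} rest on Oleinik's one-sided bound for $u_x$, a consequence of the maximum principle. For $\alpha>1$ that principle fails. Hyperviscous shock layers oscillate and create a bump in the spectrum, known as the bottleneck \cite{F13}, and for very large $\alpha$ the flow tends to thermalise \cite{F08}. On the rigorous side, Tadmor \cite{Tad} proved that solutions of the unforced hyperviscous equation converge to the entropy solution, provided that they stay uniformly bounded. We know of no earlier theorem on the inertial range of \eqref{B} with $\alpha>1$.

In Section~\ref{s2} we describe the equation and state a pathwise substitute for Oleinik's estimates. It is proved in Sections~\ref{s3}--\ref{s5}. Section~\ref{s3} gives a compactness result. It follows the compensated compactness argument of Giacomelli and Otto for the Kuramoto--Sivashinsky equation \cite{GO} and uses a theorem of De Lellis, Otto and Westdickenberg \cite{DOW} (see \cite{LO} for a quantitative version of the latter). In Section~\ref{s4} a blow-up argument, in the spirit of the compactness method of \cite{AL}, compares a solution with the inviscid flow on all time scales. In Section~\ref{s5} we sum over these scales.

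In Section~\ref{s6} we extend the 4/5-law to \eqref{B}. In Section~\ref{s7} we prove \eqref{main}, as follows. Seen at the scale $l$, a shock of the limiting flow could split into several smaller ones. Any such splitting lowers the third moment, and the 4/5-law leaves no room for that. Section~\ref{s8} returns to Landau's objection.

\medskip\noindent{\it Notation.} We write $\delta^lv(x)=v(x+l)-v(x)$, $z^+=\max(z,0)$ and $\lan x\ran=(1+x^2)^{1/2}$. The norm in $L_p(S^1)$ is $|\cdot|_p$. The $L_2$-norm and scalar product are $\|\cdot\|$ and $(\cdot,\cdot)$. Functions and sets on $S^1$ are also regarded as periodic ones on $\R$.

\section{Stochastic Burgers equation with a general dissipation}\label{s2}

\subsection{The setting}
Let $\{e_s,\,s\in\Z\setminus\{0\}\}$ be the real trigonometric basis of the space of $L_2$-functions on $S^1$ with zero mean, and let $\beta_s$ be independent standard Wiener processes. The force is
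\be\label{xi}
\xi=\sum b_s\beta_s(t)e_s(x),\qquad B_0:=\sum b_s^2>0,\qquad \sum|s|^{m}b_s^2<\infty\quad\forall\,m .
\ee
Fix $\kappa\in(0,1]$ and numbers $M_j\ge2$, $j\ge1$. We denote by $\cA$ the set of non-zero functions $a(k)=\nu k^2+a_1(k)$, where $\nu\ge0$, the function $a_1\ge0$ is even, continuous and smooth outside the origin, and
$$
ka_1'(k)\ge(2+\kappa)a_1(k),\qquad |k^ja_1^{(j)}(k)|\le M_ja_1(k)\qquad(k>0,\ j\ge1).
$$
All constants below may depend on $\kappa$ and $(M_j)$, but not on $a\in\cA$. The set $\cA$ is closed under sums and under the rescalings $a\mapsto\tau a(\cdot/r)$. For $\lambda\ge1$,
\be\label{dbl}
\lambda^2a(k)\le a(\lambda k)\le\lambda^{M_1}a(k),\qquad a_1(\lambda k)\ge\lambda^{2+\kappa}a_1(k).
\ee
So $\eta$ is well defined, and
\be\label{eta}
a(k)\le\eta k^2\ \text{ if }|k|\le1/\eta,\qquad a(k)\ge\eta k^2\ \text{ if }|k|\ge1/\eta .
\ee
In \eqref{B} we always assume that $a\in\cA$ and $\eta\le1$, that is, $a(1)\le1$.

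For a fixed $a$ the operator $A$ dominates a multiple of $-\p_x^2$. So the usual energy estimates apply as they do for the viscous equation \cite{BK}. Equation \eqref{B} is globally well posed in $L_2$, its solutions are smooth in $x$ for $t>0$, and it has a stationary measure. We do not need this measure to be unique.

\subsection{The main estimate}
Let $u(0)$ be smooth and $\Xi=\p_x^{-1}\xi$. Then $u=h_x+\xi$, where the periodic function $h$ solves
\be\label{HJ}
h_t+\tfrac12h_x^2+fh_x+q+Ah=0
\ee
with $f=\xi$ and $q=\frac12\xi^2+A\Xi$. As $a(k)\le\lan k\ran^{M_1}$, there is a random variable $N\ge1$ which bounds $f$, $q$ and their first two $x$-derivatives on $[0,1]\times S^1$. It is the same for all $a$ and has finite moments of all orders.

\begin{theorem}\label{tBV}
There is a constant $C$ such that for any $a$, any smooth $u(0)$ and $0<t\le1$, the function $v=u(t,\cdot)$ has the following properties with $\Lambda=C(N+1/t)$.

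1) $|v|_\infty+|v_x|_1\le\Lambda$.

2) For each $\sigma\in(0,1]$ there is an open set $E\subset S^1$ of measure $|E|\le\Lambda\eta\sigma^{-2}$ such that
$$
v(y)-v(x)\le\Lambda(y-x)+\sigma\qquad\text{if }x<y,\quad x,y\notin E .
$$

3) If $\Lambda\le\Lambda_0$, $|v|_1\ge\rho>0$ and $0<p\le1$, then $\int|\delta^lv|^pdx\ge c\,l^p$ for $0<l\le c$, where $c=c(p,\rho,\Lambda_0)>0$.
\end{theorem}

\subsection{The inviscid equation}
For a continuous periodic $\phi$ define the Lax--Oleinik operator by
$$
T_{s,t}\phi(x)=\min_{X(t)=x}\Big[\phi(X(s))+\int_s^t\Big(\tfrac12\big(\dot X-f(\sigma,X)\big)^2-q(\sigma,X)\Big)d\sigma\Big].
$$
It gives the viscosity solution of \eqref{HJ} with the term $Ah$ removed. These operators do not increase uniform distances, and $T_{\sigma,t}T_{s,\sigma}=T_{s,t}$. Minimisers solve the characteristic system
\be\label{char}
\dot X=P+f,\qquad \dot P=-f_xP-q_x .
\ee
We need the following standard facts with explicit constants.

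\begin{lemma}\label{lLO}
Let $0<\tau=t-s\le1/(20N)$ and $g(\sigma)=T_{s,\sigma}\phi$. Let $X$ be a minimiser for $g(t,x)$, and put
$Q(\sigma,z)=g(\sigma,X(\sigma)+z)-g(\sigma,X(\sigma))-P(\sigma)z$.
Then $|P|\le1/\tau$, $|g_x(t)|\le1/\tau$ and $g_{xx}(t)\le2/\tau$. For $s\le\sigma\le t$ and $z\in\R$,
\be\label{par}
-\frac{z^2}{t-\sigma}\le Q(\sigma,z)\le\frac{z^2}{\sigma-s},\qquad Q(t,z)\le Q(\sigma,z)+\frac{z^2}\tau ,
\ee
where a bound with zero denominator is void.
\end{lemma}

\begin{proof}
Compare $X$ with the straight path which starts at the integer translate of $X(s)$ closest to $x$. This shows that $|P|\le1/(2\tau)+3N$ at some time. Since $|\dot P|\le N(|P|+1)$, we get $|P|\le1/\tau$ throughout.

On a subinterval of length $\tau'$ replace $X$ by $X+z\theta$. Here $\theta$ is either an affine function of time with the end values $0$ and $1$ (in any order), or $\theta\equiv1$. By \eqref{char} the first $z$-derivative of the action at $z=0$ is the increment of $P\theta$. The second derivative is
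$$
\int\big[(\dot\theta-f_x\theta)^2-(\dot X+z\dot\theta-f)f_{xx}\theta^2-q_{xx}\theta^2\big]d\sigma .
$$
In the first case it is at most $2/\tau'$ for $|z|\le1$. In the second it is at most $2/\tau$ for all $z$. This proves the last inequality in \eqref{par}, and the other two for $|z|\le1$.

The upper bound holds at the end of every minimiser, so $g_{xx}(\sigma)\le2/(\sigma-s)$, and this bound extends to all $z$. The lower bound extends by periodicity, as the parabola $Pz-z^2/(t-\sigma)$ has its maximum in $[-\frac12,\frac12]$. Finally, $g_x(t,x)=P(t)$ wherever the derivative exists.
\end{proof}

Let $T^0$ be the operator corresponding to $f=\xi$, $q=\xi^2/2$. Entropy solutions of \eqref{B} with $A=0$ are given by the formula
\be\label{ent}
u^0(t)=\xi(t)+\p_xT^0_{s,t}\,\p_x^{-1}\big(u^0(s)-\xi(s)\big),
\ee
see \cite{EKMS}. They form a Markov process in the space of $L_1$-functions with zero mean. This process has a stationary measure $\mu_0$, and the law of every solution converges to it weakly as $t\to\infty$ (\cite[Chapter~8.5]{BK}, \cite[Theorem~2.3]{GK}). By Lemma~\ref{lLO}, $u^0_x(1)\le CN$. So $\mu_0$-a.e. function $v$ has bounded variation and jumps only downwards. Let $s_i(v)>0$ be the sizes of its jumps. Then
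\be\label{Cp}
C_p:=\int\sum_is_i(v)^p\,\mu_0(dv)<\infty\qquad\text{for }p\ge1 .
\ee

\section{Compactness without the maximum principle}\label{s3}

From now on $\gamma=2+\kappa/2$. In this section $h$ is a classical solution of \eqref{HJ} on $[0,T]\times\R$, $\frac12\le T\le2$, with general coefficients $f,q$. All functions are smooth in $x$, and each $h(t,\cdot)$ is the sum of an affine function and a periodic one, of any period. We assume that $a\in\cA$ and
\be\label{hyp}
a(1)\le1,\quad |h|\le B\lan x\ran^\gamma,\quad |f_x|+|q_{xx}|\le\beta\le B,\quad f=q=q_x=0\ \text{ at }x=0 .
\ee
Constants in this section may depend on $B$.

\begin{proposition}\label{pC}
1) If $a(1)\ge\epsilon>0$, then $\|h_x(T)\|_{H^1(-1,1)}\le C(B,\epsilon)$.

2) Let $h_n$ be such solutions, with the same $B$ and $T$, and with $a_n(1)\to0$, $\beta_n\to0$. Then a subsequence converges locally uniformly on $(0,T]\times\R$. The limit satisfies $h_t+\frac12h_x^2=0$, both in the sense of distributions and in the viscosity sense.
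\end{proposition}

We will use the following result of \cite[Section~2]{DOW}. \emph{Let $h$ be a continuous function on an open subset of $\R^2$ such that $w=h_x\in L_{4,loc}$, $h_t=-w^2/2$ and $(w^2/2)_t+(w^3/3)_x\le0$ in the sense of distributions. Then $h$ is a viscosity solution of $h_t+\frac12h_x^2=0$.}

\subsection{Linear and bilinear estimates}
Put
$$
\omega_m(k)=\lan k\ran^ma(\lan k\ran)^{1/2},\qquad \|F\|_{(m)}=\|\omega_m\hat F\| .
$$
By \eqref{dbl}, $\omega_m\ge a(1)^{1/2}\lan k\ran^{m+1}$, and for $m\ge-1$ this weight is non-decreasing in $|k|$. Since $|a'(k)|\le M_1a(\lan k\ran)/\lan k\ran$, we also have
\be\label{temp}
\omega_m(k)\le C\lan k-k'\ran^C\omega_m(k'),\qquad |a(k)-a(k')|\le C\lan k-k'\ran^C\,\frac{a(\lan k'\ran)}{\lan k'\ran}.
\ee
So multiplication by a function from $H^\infty(\R)$ is bounded in each of these norms, uniformly in $a$. Separating low and high frequencies, we get for $\theta>0$, $m<m'$ and $j=1,2$
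\be\label{int}
\|F\|^2_{(m)}\le\theta\|F\|^2_{(m')}+C_\theta a(1)\|F\|^2,\qquad
\|F\|_{(j)}^2\le C(A\p^jF,\p^jF)+Ca(1)\|F\|^2 .
\ee
Next, we have the product estimates
\begin{align}
\|FG_x\|_{(0)}&\le C\|\hat F\|_{L_1}\|G\|_{(1)}+C\|F\|_{(3/4)}\|G\|_{H^1},\label{P1}\\
\|G_x^2\|_{(-3/4)}&\le C\|G\|_{H^1}\|G\|_{(1)}.\label{P2}
\end{align}
Indeed, let $k=k_1+k_2$. If $|k_1|\le|k_2|$, then $\omega_0(k)|k_2|\le C\omega_1(k_2)$. If $|k_1|\ge|k_2|$, then
$$
\omega_0(k)|k_2|\le C\omega_{3/4}(k_1)|k_2|^{1/4},\qquad \omega_{-3/4}(k)|k_1k_2|\le C\omega_1(k_1)|k_2|^{1/4}.
$$
It remains to use Young's inequality and the bound $\int|k|^{1/4}|\hat G|\,dk\le C\|G\|_{H^1}$.

Let $\chi=\lan x\ran^{-20}$ and $H=\chi h$. We claim that if $\psi=\chi$ or $\psi\in C_0^\infty$, then for $m=0,1$
\be\label{com}
|(\psi Ah-A(\psi h),\Psi)|\le C_\psi\big(\|H\|_{(m)}+a(1)^{1/2}\big)\|\Psi\|_{(-1-m)} .
\ee
Let $\cK$ be the convolution kernel of $A$. The part $\nu k^2$ of the symbol contributes to it only at the origin. A dyadic decomposition of $a_1$ gives
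$$
|\cK(z)|+|\cK'(z)|\le Ca_1(1/z)/|z|\le Ca(1)|z|^{-3-\kappa},\qquad|z|\ge1 .
$$
Take $\zeta\in C_0^\infty$, equal to one on $[-1,1]$. As $\gamma<2+\kappa$, the function $((1-\zeta)\cK)*h$ and its derivative are bounded by $Ca(1)\lan x\ran^\gamma$. So this part of $\chi Ah$ contributes at most $Ca(1)\|\Psi\|_{H^{-1}}\le Ca(1)^{1/2}\|\Psi\|_{(-2)}$.

For the other part, Taylor's formula for the polynomial $1/\chi$ gives
$$
\chi\,\big((\zeta\cK)*h\big)=\sum_{j=0}^{20}\phi_j\cdot\big((z^j\zeta\cK)*H\big),\qquad\phi_0=1,\quad \phi_j\in H^\infty\ \ (j\ge1).
$$
The symbol of $z^j\zeta\cK$ is the convolution of $a$ with a Schwartz function of integral $\delta_{j0}$. By \eqref{temp} it differs from $\delta_{j0}a$ by at most $C\omega_m\omega_{-1-m}$. This proves \eqref{com} for $\psi=\chi$. For $\psi\in C_0^\infty$ we multiply by $\psi/\chi$ and estimate the commutator $[\psi/\chi,A]H$ by \eqref{temp}.

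Two consequences will be used. Firstly,
\be\label{Ah}
|(\chi Ah,\Psi)|\le C\big(\|H\|_{(m)}+a(1)^{1/2}\big)\|\Psi\|_{(-m)},\qquad0\le m\le1 .
\ee
Secondly, $|\int\chi Ah\,dx|\le C$. This follows from the same splitting, since $|(\zeta\cK)*\chi|\le C\chi$.

\subsection{Proof of Proposition \ref{pC}}
{\it Step 1: a priori bounds.} Denote
$$
w=h_x,\quad U=H_x,\quad\Phi=\tfrac12w^2+fw+q,\quad I_2=\int\chi w^2dx,\quad I_4=\int\chi^3w^4dx .
$$
Then $H_t=-\chi\Phi-\chi Ah$. Integrating this in $t$ and $x$ we find that $\int_0^TI_2\,dt\le C$. Hence also $\int_0^T\|U\|^2dt\le C$. With $Z=(HU)_x-\frac12U^2$ we have
$$
\tfrac12\tfrac d{dt}\|U\|^2=(\chi\Phi+\chi Ah,U_x),\qquad \tfrac12\tfrac d{dt}\int HU^2dx=(\chi\Phi+\chi Ah,Z).
$$
In the terms containing $\Phi$, the derivative $w_x$ appears only in $\chi^2\Phi w_x$ and $\chi^3h\Phi w_x$. We remove it by an integration by parts, using
$$
\Phi w_x=\big(\tfrac16w^3+\tfrac12fw^2+qw\big)_x-\tfrac12f_xw^2-q_xw .
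$$
Since $|\chi'|+|\chi''|\le C\chi$, this gives
$$
|(\chi\Phi,U_x)|\le C+C\int\chi^2|w|^3dx\le C+C\sqrt{I_2I_4}.
$$
In $(\chi\Phi,Z)$ the quartic terms add up to $(\frac14-\frac16)\chi^3w^4$, and the other terms are bounded by $C\chi^3|w|^i\lan x\ran^{\gamma(4-i)}$ with $i\le3$. So $(\chi\Phi,Z)\ge\frac1{24}I_4-C$.

By \eqref{P1} and \eqref{P2}, $\|Z\|_{(-1)}\le C\|H\|_{H^1}\|H\|_{(1)}$. Estimating the terms with $Ah$ by \eqref{int}, \eqref{com} and \eqref{Ah}, we obtain
\begin{align*}
\tfrac d{dt}\|U\|^2+c\|H\|_{(1)}^2&\le C+C\sqrt{I_2I_4},\\
cI_4&\le\tfrac d{dt}\int HU^2dx+C(1+\|U\|)(1+\|H\|^2_{(1)}).
\end{align*}
Multiply the first inequality by $t^2$, the second by $t^3$, and integrate. For the finite quantities
$$
\mathcal E=\sup_t\,t^2\|U\|^2+\int_0^Tt^2\|H\|^2_{(1)}dt,\qquad\mathcal I=\int_0^Tt^3I_4\,dt
$$
we get $\mathcal E\le C(1+\mathcal I^{1/2})$ and $\mathcal I\le C(1+\mathcal E^{3/2})$. Therefore
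\be\label{apr}
\mathcal E+\mathcal I\le C .
\ee

{\it Step 2: proof of 1).} Now $\|F\|_{H^{m+1}}\le C_\epsilon\|F\|_{(m)}$. Take $\psi\in C_0^\infty(-2,2)$, equal to one on $[-1,1]$. Put $G=\psi h$ and $V=1+\sup_{|x|\le2}|w|$. Then
$$
\|(\psi\Phi)_x\|\le CV(\|G_{xx}\|+V),\qquad V^4\le C(1+\|U\|^2\|U_x\|^2).
$$
Multiply the equation $G_t=-\psi\Phi-\psi Ah$ by $\p_x^4G$ and use \eqref{com} with $m=1$. We find that
$$
\tfrac d{dt}\|G_{xx}\|^2\le C_\epsilon\big(V^2\|G_{xx}\|^2+V^4+\|H\|^2_{(1)}\big).
$$
By \eqref{apr} the integrals of $V^4$, $\|H\|_{(1)}^2$ and $\|G_{xx}\|^2$ over $[T/2,T]$ are bounded. So Gronwall's lemma, started at a suitable point of this segment, bounds $\|G_{xx}(T)\|$.

{\it Step 3: proof of 2).} Fix any $t_0>0$. By \eqref{apr}, \eqref{Ah} and the equation, $H_n$ is bounded in $L_\infty(t_0,T;H^1)$, and $\p_tH_n$ is bounded in $L_2(t_0,T;H^{-m})$ for a large $m$. So along a subsequence $h_n\to h$ locally uniformly on $(0,T]\times\R$, and $w_n^j\rightharpoonup m_j$ in $L_{4/j,loc}$ for $j=1,2,3$. By \eqref{int},
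\be\label{small}
\|H_n\|_{(3/4)}\to0\quad\text{in }L_2(t_0,T).
\ee
Thus $A_nh_n\to0$ in the sense of distributions, and $h_x=m_1$, $h_t=-m_2/2$.

Below we often drop the index $n$. Let functions $F=F_n$ be supported by a fixed compact subset of $(0,T)\times\R$ and be uniformly bounded, with $F_x$ bounded in $L_4$. Multiplying the equation for $w$ by $Fw$ we get
\be\label{en}
\iint\big(\tfrac12w^2F_t+\tfrac13w^3F_x\big)=-\int(Ah,(Fw)_x)\,dt+o(1).
\ee
Here $o(1)$ stands for $\iint\big(\frac12(Ff_x-F_xf)w^2+Fq_xw\big)$.

Take $F=\varphi(h_n-\bar h)$, where $\varphi\ge0$ is a test function and $\bar h$ is a mollification of the limit $h$. Let $\vartheta$ be the maximum of $|h-\bar h|$ on the support of $\varphi$. On this support $w=G_x$, where $G$ is a cut-off of $h_n$. The $H^1$-norms of $F(t)$ are bounded independently of $\bar h$, so
$$
\|\hat F\|_{L_1}\le C\|F\|^{1/2}\|F\|_{H^1}^{1/2}\le C\vartheta^{1/2}+o(1).
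$$
Also $\|F\|_{(3/4)}\to0$ in $L_2(dt)$ by \eqref{small}. So, by \eqref{Ah} with $m=1$ and \eqref{P1}, the right-hand side of \eqref{en} is $O(\vartheta^{1/2})+o(1)$. On the left we express $\p_th_n$ from the equation. The term $\iint\varphi w^2Ah$ tends to zero by \eqref{Ah} with $m=3/4$, \eqref{P2} and \eqref{small}. Hence
$$
\iint\varphi\big(\tfrac1{12}w_n^4-\tfrac12w_n^2\bar h_t-\tfrac13w_n^3\bar h_x\big)=O(\vartheta^{1/2})+o(1).
$$
Let $n\to\infty$ and then remove the mollification. We get $\lim\iint\varphi w_n^4=\iint\varphi(4m_1m_3-3m_2^2)$, and so
$$
\lim\iint\varphi(w_n-m_1)^4=-3\iint\varphi(m_2-m_1^2)^2\le0 .
$$
Thus $w_n\to h_x$ in $L_{4,loc}$, and $h_t+\frac12h_x^2=0$.

Finally take $F=\psi^2$ in \eqref{en}, where $\psi$ is a test function. We have $(\psi^2w)_x=\psi(\psi h)_{xx}-\psi\psi_{xx}h$. So by \eqref{com}, \eqref{Ah} and \eqref{small} the right-hand side equals
$$
\int\big(A(\psi h)_x,(\psi h)_x\big)dt+o(1)\ge o(1).
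$$
Every non-negative test function is a $C^1$-limit of such squares. So the limit satisfies $(w^2/2)_t+(w^3/3)_x\le0$, and the theorem from \cite{DOW} applies. \qed

\section{Comparison with the inviscid flow}\label{s4}

We return to a periodic solution $h$ of \eqref{HJ} on $[0,1]$ and set
$$
h^\tau(t)=T_{t-\tau,t}\,h(t-\tau).
$$
For a Lipschitz function $g$ with $g''\le2/\tau$ we measure its distance from affine functions near $x$ by
$$
W_{r,\tau}g(x)=\sup_{R\ge r}\Big(\frac rR\Big)^\gamma D_R,\qquad D_R=2g(x)-g(x+R)-g(x-R)+\frac{3R^2}\tau .
$$
The quantity $D_R$ increases with $R$, and $D_R\ge R^2/\tau$. So $W_{r,\tau}\ge r^2/\tau$. Also $W_{2r,\tau}\le8W_{r,\tau}$, and $W$ does not change if an affine function is added to $g$.

\begin{proposition}\label{pH}
There is $\epsilon\in(0,\frac1{40}]$ such that if $N\tau\le\epsilon$, $2\tau\le t\le1$ and $\tau a(1/r)\le\epsilon$, then
\be\label{H}
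|h(t,x)-h^\tau(t,x)|\le\tfrac1{32}\,W_{r,\tau}h^\tau(t)(x)\qquad\forall\,x .
\ee
\end{proposition}

Let us call a pair $(r,\tau)$ \emph{good} if $N\tau\le\frac1{40}$ and
$$
|h(t)-h^{\tau'}(t)|\le\tfrac14W_{r,\tau'}h^{\tau'}(t)\qquad\text{for all }\tau'\le\tau,\ \ 2\tau'\le t\le1 .
$$
We first draw two consequences of this weaker property. Both use an elementary lemma.

\begin{lemma}\label{lM}
Let $G$ be Lipschitz on $\R$, let $G''\le2/\tau$ with $\frac12\le\tau\le1$, and let $|\phi-G|\le\frac14W_{1,\tau}G$. If $\phi(0)\le B$ and $\phi(y)\ge-B\lan y\ran^2$ with $B\ge1$, then $|G(y)|\le CB\lan y\ran^2$.
\end{lemma}

\begin{proof}
The function $G+2By^2$ attains its minimum at some $y_0$. There $W_{1,\tau}G\le4B+6\le10B$, so $G(y_0)\ge-4B-By_0^2$. Hence $G(y)\ge-4B-2By^2$ for all $y$. It follows that $W_{1,\tau}G(0)\le2G(0)^++18B$. So $G(0)\le B+\frac12G(0)^++\frac92B$, that is, $G(0)\le11B$. Finally, $G(y)\le2G(0)-G(-y)+4y^2$.
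\end{proof}

\begin{lemma}\label{lD}
If $(r,\tau)$ is good and $3\tau\le t\le1$, then $|h^{2\tau}(t)-h^\tau(t)|_\infty\le C_*r^2/\tau$.
\end{lemma}

\begin{proof}
Put $\phi=h(t-\tau)$, $G=h^\tau(t-\tau)$ and $T=T_{t-\tau,t}$. We have to compare $TG(x)$ with $T\phi(x)$.

Let a minimiser for $TG(x)$ start at $y$. By the lower bound in \eqref{par}, $W_{r,\tau}G(y)\le5r^2/\tau$. So $T\phi(x)-TG(x)\le\phi(y)-G(y)\le5r^2/(4\tau)$.

Now let a minimiser for $T\phi(x)$ start at $y$. Then $\phi(y+z)\ge\phi(y)+Pz-z^2/\tau$ for all $z$. Subtract $\phi(y)+Pz$ from $\phi$ and $G$, rescale to $r=\tau=1$ and apply Lemma~\ref{lM}. We get $TG(x)-T\phi(x)\le G(y)-\phi(y)\le Cr^2/\tau$.
\end{proof}

Next we pass to a frame which moves along a characteristic. Let $N\tau\le\frac1{40}$ and $2\tau\le t\le1$. Take a minimiser $X$ for $h^\tau(t,x)$ and continue it to $[t-2\tau,t]$ by \eqref{char}. On this segment $|P|\le C/\tau$. Let $\dot c=\frac12P^2-q(\sigma,X)$ and $c(t)=h^\tau(t,x)$. For a function $\phi(\sigma,\cdot)$ put
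\be\label{resc}
\tilde\phi(s,y)=\frac\tau{r^2}\Big[\phi(\sigma,X(\sigma)+ry)-c(\sigma)-P(\sigma)ry\Big],\qquad\sigma=t+(s-1)\tau .
\ee
A direct calculation shows that $\tilde h$ solves \eqref{HJ} for $|s|\le1$ with
$$
\tilde a(k)=\tau a(k/r),\qquad\tilde f=\frac\tau r\big(f(\sigma,X+ry)-f(\sigma,X)\big),
$$
and with $\tilde q$ equal to $\tau^2r^{-2}(Pf+q)(\sigma,X+ry)$ minus its first order Taylor polynomial at $y=0$. So $\tilde f$ and $\tilde q$ satisfy \eqref{hyp} with $\beta=CN\tau$. Up to a constant factor, the old and the new Lagrangians differ by a total derivative. Hence the substitution respects characteristics and Lax--Oleinik operators.

\begin{lemma}\label{lR}
Let $(r,\tau)$ be good, $2\tau\le t\le1$ and $W_{r,\tau}h^\tau(t)(x)\le Kr^2/\tau$. Then $|\tilde h(s,y)|\le C(K)\lan y\ran^\gamma$ for $-\frac18\le s\le1$.
\end{lemma}

\begin{proof}
Let $g(\sigma)=T_{t-\tau,\sigma}h(t-\tau)$. By \eqref{par},
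$$
-y^2/(1-s)\le\tilde g(s,y)\le y^2/s,\qquad\tilde g(s,y)\ge\tilde g(1,y)-y^2 .
$$
The bound on $W$ and the inequality $\tilde g(1,-y)\le y^2$ give $\tilde g(1,y)\ge-C(K)\lan y\ran^\gamma$. So $|\tilde g|\le C(K)\lan y\ran^\gamma$ for $\frac14\le s\le1$. The same bound then holds for $W_{1,s}\tilde g(s)$ and, as the pair is good, for $\tilde h$. In the same way $|\tilde h(\frac12,y)|\le C\lan y\ran^2$.

For the earlier times consider $G(\sigma)=T_{t',\sigma}h(t')$, where $t'=t-\frac54\tau\ge\frac34\tau$. As the pair is good,
\be\label{hG}
|\tilde h(s)-\tilde G(s)|\le\tfrac14W_{1,s+1/4}\tilde G(s),\qquad-\tfrac14<s\le\tfrac12 .
\ee
By Lemma~\ref{lM}, $|\tilde G(\frac12,y)|\le C\lan y\ran^2$. Take a minimiser for $\tilde G(\frac12,0)$. The last estimate and the upper bound in \eqref{par} show that its final momentum is bounded. By the rescaled system \eqref{char}, its position and momentum stay bounded on $[-\frac14,\frac12]$, and so does the value of $\tilde G$ along it. Now \eqref{par} gives $|\tilde G|\le C\lan y\ran^2$ for $-\frac18\le s\le\frac14$. It remains to use \eqref{hG}.
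\end{proof}

\begin{proof}[Proof of Proposition \ref{pH}]
Assume the opposite. Then for every $n\ge40$ there are an equation and a solution for which \eqref{H} fails at some $(t,x,\tau,r)$ with $N\tau\le1/n$, $2\tau\le t\le1$ and $\tau a(1/r)\le1/n$.

{\it Choice of the scale.} Fix $n$. Let $\theta$ be the infimum of $\tau a(1/r)$ over all violations of \eqref{H} with $N\tau\le1/n$ and $2\tau\le t\le1$. We claim that $\theta>0$. Indeed, $|h(t)-h^\tau(t)|\le\tau\sup|Ah|$. So at a violation $r\le C_h\tau\le C_h$, where $C_h$ depends on the solution. By \eqref{dbl} this implies $\tau a(1/r)\ge a(1/C_h)$.

Choose a violation with $\tau a(1/r)<2\theta$. Then $\tau a(1/2r)<\theta$. So \eqref{H} holds with $2r$ in place of $r$, for all $\tau'\le\tau$ and all admissible times. Since $W_{2r,\tau'}\le8W_{r,\tau'}$, the pair $(r,\tau)$ is good.

{\it Choice of the time lag.} Denote $W=W_{r,\tau}h^\tau(t)(x)$ and $K=64(2C_*+1)$. Let $\tau'=2^{-j}\tau$, where $j\ge0$ is the least integer with $W\le Kr^2/\tau'$. By Lemma~\ref{lD}, $|h^{\tau'}(t)-h^\tau(t)|_\infty\le2C_*r^2/\tau'$. If $j\ge1$, then $W>Kr^2/(2\tau')$. So in all cases
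$$
|h(t,x)-h^{\tau'}(t,x)|\ge\frac{r^2}{32\tau'},\qquad W_{r,\tau'}h^{\tau'}(t)(x)\le(K+8C_*+3)\frac{r^2}{\tau'} .
$$

{\it The limit.} Apply the substitution \eqref{resc} with the parameters $(t,x,\tau',r)$. By Lemma~\ref{lR} and Proposition~\ref{pC}, along a subsequence $\tilde h_n\to\bar h$ locally uniformly on $(-\frac18,1]\times\R$, where $\bar h_s+\frac12\bar h_y^2=0$. We have
\be\label{lim}
|\bar h(1,0)|\ge\tfrac1{32},\qquad\bar h(0,0)=0,\qquad\bar h(0,y)\ge-y^2/2 .
\ee
For the last relation note that the Lax--Oleinik image of $\tilde h_n(0)$ vanishes at $(1,0)$, and test the minimum with a straight path.

Mollifying the equation and using Jensen's inequality, we get
$$
\bar h(1,0)\le\bar h(s,y)+\frac{y^2}{2(1-s)},\qquad0\le s<1 .
$$
In particular $\bar h(1,0)\le0$. The same inequality shows that for $0<T<1$ and $\delta>0$ the function $\bar h-\phi$, where $\phi=-(\frac12y^2+\delta)/(T-s)$, attains its minimum over $[0,T)\times\R$. Since $\phi_s+\frac12\phi_y^2<0$ and $\bar h$ is a viscosity supersolution, the minimum is attained at $s=0$. There $\bar h-\phi>0$ by \eqref{lim}. Letting $\delta\to0$, we find that $\bar h(s,0)\ge0$ for all $0\le s<1$. So $\bar h(1,0)=0$, which contradicts \eqref{lim}.
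\end{proof}

\section{Proof of the main estimate}\label{s5}

Fix $t\in(0,1]$ and the number $\epsilon$ from Proposition~\ref{pH}. For $j\ge0$ define
$$
\tau_j=2^{-j}\min(t/2,\epsilon/N),\qquad\tau_ja(1/r_j)=\epsilon,\qquad V_j=r_j/\tau_j,\qquad g_j=h^{\tau_j}(t).
$$
All the pairs $(r_j,\tau_j)$ are good. By \eqref{dbl}, $r_0\le1$ and $2^{-1/2}\le r_{j+1}/r_j\le2^{-1/M_1}$. Hence
$$
\sum_{i\ge j}r_i\le Lr_j,\qquad V_{j+1}\ge\sqrt2\,V_j,
$$
where $L$ is a constant. Let $w_j$ be the right derivative of $g_j$. Then $|w_j|\le1/\tau_j$ and $w_j'\le2/\tau_j$.

\subsection{A one-sided inequality which links different scales}
By Lemma~\ref{lD}, $|g_{j+1}-g_j|\le Cr_jV_j$. So the means of $w_{j+1}$ and $w_j$ over a segment of length $r_j$ differ by at most $CV_j$. With the upper bounds for the derivatives, this gives
$$
w_j(y+r_j)-CV_j\le w_{j+1}(y)\le w_j(y-r_j)+CV_j .
$$
Iterating, we get
\be\label{shift}
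w_i(y+Lr_i)-CV_j\le w_j(y)\le w_i(y-Lr_i)+CV_j,\qquad i\le j .
\ee
We claim that
\be\label{O}
w_j(y)-w_{j'}(x)\le2(y-x)/\tau_0+C'(V_j+V_{j'})
\ee
if $y-x\ge2L\max(r_j,r_{j'})$, and also if $j=j'$ and $y\ge x$.

In the first case let $i$ be the least index with $2Lr_i\le y-x$, so that $i\le\min(j,j')$. By \eqref{shift} the left-hand side of \eqref{O} is at most
$$
w_i(y-Lr_i)-w_i(x+Lr_i)+C(V_j+V_{j'})\le2(y-x)/\tau_i+C(V_j+V_{j'}).
$$
If $i\ge1$, then $y-x<2Lr_{i-1}$, so $(y-x)/\tau_i\le CV_i$. In the remaining case $j=j'$ and $y-x<2Lr_j$, and it suffices to use $w_j'\le2/\tau_j$.

\subsection{Counting the singular points}
For a large constant $K$, chosen below, consider the open sets
$$
E_j=\{x\in S^1:\ W_{r_j,\tau_j}g_j(x)>Kr_j^2/\tau_j\}.
$$
Let $n_j$ be the least number of arcs of length $r_j$ which cover $E_j$.

\begin{lemma}\label{lP}
$\sum_{j\ge0}n_jV_j\le C/\tau_0$.
\end{lemma}

\begin{proof}
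Let $x\in E_j$. As $D_R$ is increasing, there is $R=2^mr_j$, $m\ge0$, with $D_R>\frac K82^{m\gamma}r_j^2/\tau_j$. Since $w_j'\le2/\tau_j$, we have $D_R\le R\big(w_j(x-R)-w_j(x+R)\big)+5R^2/\tau_j$. So
\be\label{drop}
w_j(x-R)-w_j(x+R)\ge K'2^{m(\gamma-1)}V_j,\qquad K'=K/8-5 .
\ee
In this case we say that the arc $[x-R,x+R]$ has type $(j,m)$. The right-hand side of \eqref{drop} is at least $K'R/\tau_j$, so $R\le2/K'$. We fix $K$ such that $K'>\max(2C'+1,\,8L+4)$. Then the $(2L+1)$-fold concentric dilation of such an arc is shorter than the circle.

Fix $m$. Take finitely many arcs of types $(j_i,m)$ whose dilations are disjoint. Go once around the circle, using \eqref{drop} on the arcs and \eqref{O} on the gaps between them. The increments add up to zero, so
$$
0\le-K'2^{m(\gamma-1)}\sum_iV_{j_i}+2/\tau_0+2C'\sum_iV_{j_i}.
$$
Therefore $\sum_iV_{j_i}\le2^{1-m(\gamma-1)}/\tau_0$.

For a given $J$ choose such a family greedily. First take a maximal family of type $(J,m)$, then add a maximal family of type $(J-1,m)$, and so on. The centre of any arc of type $(j,m)$, $j\le J$, lies within distance $C2^mr_j$ of the centre of a chosen arc with $j_i\ge j$. So these centres can be covered by $n_{j,m}\le C2^m\#\{i:j_i\ge j\}$ arcs of length $r_j$, and
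$$
\sum_{j\le J}n_{j,m}V_j\le C2^m\sum_i\sum_{j\le j_i}V_j\le C2^{-m(\gamma-2)}/\tau_0 .
$$
As $\gamma>2$, we may sum over $m$ and let $J\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{tBV}}
We take $\Lambda=C(N+1/t)$ with a large $C$, so $\Lambda$ exceeds any required multiple of $1/\tau_0$.

Let $x\notin E_j$. Apply Lemma~\ref{lR} with $(r_j,\tau_j)$ and then Proposition~\ref{pC}\,1), where $\tilde a(1)=\epsilon$. We see that $\tilde h_y(1)$ is bounded in $H^1(-1,1)$. The rescaled function $g_j$ is semiconcave and locally bounded, so its right derivative at zero is bounded too. In the original variables, for $v=h_x(t)+\xi(t)$,
\be\label{reg}
\int_{x-r_j}^{x+r_j}v_x^2\le Cr_j/\tau_j^2,\qquad|h_x(t,x)-w_j(x)|\le CV_j\qquad(x\notin E_j).
\ee
Together with \eqref{O} this yields
\be\label{Ov}
v(y)-v(x)\le C(y-x)/\tau_0+C''V_j\qquad\text{for }x<y\text{ outside }E_j .
\ee

1) By \eqref{reg}, if an arc of length $r_j$ is not contained in $E_j$, then the variation of $v$ on it is at most $CV_j$. The set $S^1\setminus E_0$ is covered by at most $2/r_0$ such arcs with $j=0$. For $j\ge1$ the set $E_{j-1}\setminus E_j$ is covered by at most $2n_{j-1}$ such arcs. By Lemma~\ref{lP}, $|E_j|\le n_jr_j\le C\tau_j/\tau_0$, so $\bigcap E_j$ has zero measure. Thus
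$$
|v_x|_1\le C/\tau_0+C\sum_{j\ge1}n_{j-1}V_j\le C/\tau_0 .
$$
As $v$ has zero mean, $|v|_\infty\le|v_x|_1$.

2) Let $j$ be the largest index with $\tau_j\ge\hat C\eta\sigma^{-2}$, where $\hat C$ is a large constant. If there is no such index, we may take $E=S^1$. Otherwise take $E=E_j$, so that $|E|\le\Lambda\eta\sigma^{-2}$.

If $r_j\le\eta$, then $V_j\le\sigma^2/\hat C$. If $r_j\ge\eta$, then $\epsilon/\tau_j=a(1/r_j)\le\eta/r_j^2$ by \eqref{eta}, whence $V_j^2\le\sigma^2/(\epsilon\hat C)$. In both cases $C''V_j\le\sigma$, and we use \eqref{Ov}.

3) Take an integer $J>\Lambda_0$. By Lemma~\ref{lP} there is $j<J$ with $n_jV_j\le\Lambda/J$, so $|E_j|\le\Lambda\tau_j/J<1$. Cut $S^1$ into equal arcs of length between $r_j/2$ and $r_j$. Let $\Gamma$ be the union of those contained in $E_j$. Let $\bar v$ be the continuous function which equals $v$ outside $\Gamma$ and is affine on each component of $\Gamma$.

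By \eqref{reg} and \eqref{Ov}, applied to the arcs adjacent to a component, $\bar v_x\le C/\tau_j$ on $\Gamma$. So the mean square of $(\bar v_x)^+$ over any arc of length $r_j$ is at most $C/\tau_j^2$. By Minkowski's inequality the same is true for $\zeta=(\delta^l\bar v)^+/l$. With $\Gamma'=\Gamma\cup(\Gamma-l)$ we get
$$
|\zeta|_2\le C2^J\Lambda_0,\qquad\int_{\Gamma'}\zeta\,dx\le C|\Gamma|/\tau_j\le C\Lambda_0/J .
$$
On the other hand, splitting a shift $z\in[0,1]$ into steps of length $l$ and a remainder, we find that
$$
\rho-2\Lambda|\Gamma|\le\Big|\bar v-\int\bar v\Big|_1\le\sup_z|\delta^z\bar v|_1\le l^{-1}|\delta^l\bar v|_1+\Lambda l=2|\zeta|_1+\Lambda l .
$$
So if $J$ is large and $l$ is small in terms of $\rho$ and $\Lambda_0$, then the integral of $\zeta$ over $S^1\setminus\Gamma'$ is at least $\rho/4$. On this set $\zeta\le|\delta^lv|/l$. H\"older's inequality and the bound for $|\zeta|_2$ finish the proof. \qed

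\section{The 4/5-law and the inviscid limit}\label{s6}

From now on $u$ is a stationary solution of \eqref{B}, and constants may depend on the force. We apply Theorem~\ref{tBV} at $t=1$. Then $\Lambda$ has finite moments of all orders and does not depend on $a$. Denote
$$
S_{p,l}=\EE\int|\delta^lu|^pdx,\qquad S^s_{3,l}=\EE\int(\delta^lu)^3dx,\qquad e(k)=\EE\Big|\int ue^{-ikx}dx\Big|^2,\quad k\in2\pi\Z .
$$
By Theorem~\ref{tBV}\,1), $e(k)\le Ck^{-2}$.

Apply Ito's formula to $\int u(x)u(x+l)\,dx$, as in \cite[Section~4]{GK}. Only the dissipative term changes, and we get the Karman--Howarth--Monin relation
$$
0=\tfrac16\p_lS^s_{3,l}-2\sum_ka(k)e(k)\cos kl+\sum_sb_s^2\cos2\pi sl .
$$
For $l=0$ it says that the rate of dissipation of energy $\varepsilon^B=\sum a(k)e(k)$ equals $B_0/2$. Integrating in $l$, we obtain
$$
S^s_{3,l}=-6B_0l+O(l^3)+12\sum_ka(k)e(k)\frac{\sin kl}k .
$$
The part of the last sum which comes from $\nu k^2$ equals $\nu\,\EE\int\delta^lu(x)\,u_x(x+l)\,dx$. It is $O(\eta)$ by Theorem~\ref{tBV}\,1), since $\nu\le\eta$. In the part which comes from $a_1$, the terms with $|k|>1/\eta$ give at most $\eta B_0/2$. For the other terms $a_1(k)\le\eta^{1+\kappa}|k|^{2+\kappa}$ by \eqref{dbl}, so they give at most $C\eta^{1+\kappa}\sum_{0<k\le1/\eta}k^{\kappa-1}\le C\eta$. We have proved the first assertion of the following theorem.

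\begin{theorem}\label{t45}
Uniformly in $a\in\cA$ and in the stationary solution:

1) $S^s_{3,l}=-12\varepsilon^Bl+O(l^3+\eta)$;

2) the law of $u(t)$ converges to $\mu_0$ as $\eta\to0$, weakly as a measure on $L_1$.
\end{theorem}

\begin{proof}[Proof of 2)]
By Theorem~\ref{tBV}\,1) the laws form a tight family in $L_1$. Let $\mu$ be their limit along a sequence with $\eta\to0$. Fix a path of $\xi$ and divide $[\frac12,1]$ into equal steps $\tau\le\epsilon/N$. Define $r$ by $\tau a(1/r)=\epsilon$. By \eqref{eta}, $r\to0$ and $A\Xi\to0$ uniformly.

By Lemma~\ref{lLO}, $W_{r,\tau}h^\tau\le5r/\tau$. Applying Proposition~\ref{pH} at each step, we get
$$
|h(1)-T^0_{1/2,1}h(\tfrac12)|_\infty\le r/\tau^2+\sup|A\Xi|\to0 .
$$
The map \eqref{ent} is a contraction for the uniform distance between primitives, taken modulo constants. Hence $\mu$ is invariant for the inviscid process over the time $\frac12$. As all laws converge to $\mu_0$, we have $\mu=\mu_0$.
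\end{proof}

Letting $\eta\to0$ for a fixed $l$, we recover the inviscid law of \cite{GK}: the $\mu_0$-mean of $\int(\delta^lv)^3dx$ is $-6B_0l+O(l^3)$. As $u^0_x(1)\le CN$, the $\mu_0$-mean of $\int|\delta^lv|^3dx$ is $6B_0l+O(l^3)$. Clearly $\liminf_{l\to0}l^{-1}\int|\delta^lv|^3dx\ge\sum s_i(v)^3$. So by Fatou's lemma
\be\label{C3}
C_3\le6B_0 .
\ee

\section{Universality of the inertial range}\label{s7}

We first show that at scales $l\gg\eta$ the large increments are negative and, on the whole, are not bigger than the shocks of the limiting flow.

\begin{lemma}\label{lS}
Let functions $v_n$ have properties 1) and 2) of Theorem~\ref{tBV}, with a common $\Lambda$ and with $\eta=\eta_n$. Let $v_n\to v$ in $L_1$, where $v_x$ is bounded from above. If $l_n\to0$ and $\eta_n/l_n\to0$, then for each $\theta>0$
$$
\frac1{l_n}\int(\delta^{l_n}v_n-\theta)^+dx\to0,\qquad
\limsup\frac1{l_n}\int(-\delta^{l_n}v_n-\theta)^+dx\le\sum_i(s_i(v)-\theta)^+ .
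$$
\end{lemma}

\begin{proof}
Fix $\sigma<\min(1,\theta/4)$, and let $E_n$ be the corresponding exceptional sets. Since $|E_n|=o(l_n)$, the points with $x\in E_n$ or $x+l_n\in E_n$ contribute $o(1)$, and we discard them. The first assertion follows.

For the second, pass to a subsequence which realises the upper limit and along which $v_n\to v$ a.e. and $\sum|E_n|<\infty$. Let $s(z)\ge0$ be the size of the jump of $v$ at a point $z$. Each $z$ lies in an arc $J_z=(z_-,z_+)$ such that $z_\pm\notin E_n$ for large $n$, $v_n(z_\pm)\to v(z_\pm)$, and
$$
v(z_-)-v(z_+)+\Lambda|J_z|<s(z)+\sigma .
$$
Take $m\ge1$ non-overlapping arcs $[x_i,x_i+l_n]\subset J_z$ with ends outside $E_n$. Apply property 2) to the $m+1$ complementary parts of $J_z$. For large $n$ we get
$$
\sum_{i=1}^m\big(-\delta^{l_n}v_n(x_i)-\theta\big)\le s(z)+(m+2)\sigma-m\theta\le s(z)+3\sigma-\theta .
$$
Use this for those points $x_i$ of a progression $x_0+l_n\Z$ which give positive terms, and average over $x_0\in[0,l_n)$. We see that the points with $[x,x+l_n]\subset J_z$ contribute at most $(s(z)+3\sigma-\theta)^+$.

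Finitely many arcs $J_z$ cover $S^1$, and for large $n$ each arc of length $l_n$ lies in one of them. So the upper limit is at most $\sum_i(s_i(v)+3\sigma-\theta)^+$. It remains to let $\sigma\to0$.
\end{proof}

The 4/5-law turns this inequality into an equality, and we arrive at the main result.

\begin{theorem}\label{tU}
Let $a_n\in\cA$, and let $u_n$ be any stationary solutions of the corresponding equations \eqref{B}, with the same force \eqref{xi}. Let $l_n\to0$ and $\eta_n/l_n\to0$. Then
\be\label{U}
\lim_{n\to\infty}\frac1{l_n}\,\EE\int\varphi(\delta^{l_n}u_n)\,dx=\int\sum_i\varphi(-s_i(v))\,\mu_0(dv)
\ee
for every continuous function $\varphi$ of polynomial growth such that $\varphi(z)=o(z)$ as $z\to0$. In particular, \eqref{main} holds for every $p>1$ with the constant \eqref{Cp}. This constant is positive, and $C_3=12\varepsilon^B$.
\end{theorem}

\begin{proof}
For $\theta>0$ denote
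$$
F_n^\pm(\theta)=\frac1{l_n}\EE\int(\pm\delta^{l_n}u_n-\theta)^+dx,\qquad F(\theta)=\int\sum_i(s_i(v)-\theta)^+\mu_0(dv).
$$
By Theorem~\ref{tBV}\,1),
\be\label{dom}
F_n^\pm(\theta)\le\EE\,\Lambda\mathbf 1_{2\Lambda\ge\theta}\le C(m)\lan\theta\ran^{-m}\qquad\forall\,m .
\ee
The pairs $(u_n(1),\Lambda)$ are tight in $L_1\times\R$. By Skorokhod's theorem, any subsequence contains a further one for which copies of these pairs converge a.s. By Theorem~\ref{t45} the first component of the limit has the law $\mu_0$. The copies still have properties 1) and 2), since these define a closed subset of $C^1\times\R$. So Lemma~\ref{lS} and the uniform integrability of the copies of $\Lambda$ imply that
\be\label{up}
F_n^+(\theta)\to0,\qquad\limsup F_n^-(\theta)\le F(\theta)\qquad\forall\,\theta>0 .
\ee

Now $(z^+)^3=\int_0^\infty6\theta(z-\theta)^+d\theta$. So by Theorem~\ref{t45}\,1) and \eqref{C3},
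$$
\int_0^\infty6\theta\,(F_n^--F_n^+)\,d\theta=-\frac{S^s_{3,l_n}}{l_n}\ \longrightarrow\ 6B_0\ \ge\ C_3=\int_0^\infty6\theta F\,d\theta .
$$
By \eqref{dom} and \eqref{up}, the integrals of $\theta F_n^+$ and of $\theta(F_n^--F)^+$ tend to zero. Therefore $C_3=6B_0$, and $\int\theta|F_n^--F|\,d\theta\to0$.

A function $\varphi\in C_0^2(\R\setminus\{0\})$ may be written as
$$
\varphi(z)=\int_0^\infty\big[\varphi''(\theta)(z-\theta)^++\varphi''(-\theta)(-z-\theta)^+\big]d\theta ,
$$
so \eqref{U} holds for it. A general $\varphi$ can be approximated by such functions with an error at most $\delta|z|\lan z\ran^m$, where $m$ is fixed and $\delta$ is arbitrarily small. This changes both sides of \eqref{U} by at most $C\delta$, uniformly in $n$. Finally, $C_p>0$ because $C_3>0$.
\end{proof}

\begin{corollary}\label{cor}
Uniformly in $a\in\cA$ and in the stationary solution:

1) For every $M>1$ the average of $k^2e(k)$ over $k\in2\pi\Z\cap[\mathbf k,M\mathbf k]$ converges to $C_2$ as $\mathbf k\to\infty$, $\eta\mathbf k\to0$.

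2) If $0<p\le1$ and $l,\eta\le c(p)$, then $c(p)\,l^p\le S_{p,l}\le Cl^p$.

3) $S_{2,l}\le Cl^2/\eta$. So \eqref{main} fails if $l/\eta\to0$, and $\eta$ is the true inner scale of the flow.
\end{corollary}

\begin{proof}
1) For $y>0$ put $\rho_n(y)=k^2e(k)$, where $k-2\pi<\mathbf k_ny\le k$. These functions are uniformly bounded. Let $\rho$ be their weak-$*$ limit along a subsequence. We have $S_{2,l}=4\sum_{k>0}(1-\cos kl)e(k)$. So \eqref{main} with $l=z/\mathbf k_n$ gives
$$
\frac2\pi\int_0^\infty\rho(y)\frac{1-\cos yz}{y^2}\,dy=C_2z\qquad\forall\,z>0 .
$$
The constant function $C_2$ satisfies the same relation. By the uniqueness of the L\'evy--Khintchine representation, $\rho=C_2$ a.e.

2) The upper bound follows from $S_{p,l}\le S_{1,l}^p$ and Theorem~\ref{tBV}\,1). Since $C_3>0$, the measure $\mu_0$ is not concentrated at zero. So by Theorem~\ref{t45}\,2) there are $\rho,\Lambda_0>0$ such that, for small $\eta$, the event $\{|u(1)|_1\ge\rho,\ \Lambda\le\Lambda_0\}$ has probability at least $\rho$. On this event Theorem~\ref{tBV}\,3) applies.

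3) We have $S_{2,l}\le l^2\sum k^2e(k)$. For $|k|\le1/\eta$ use $k^2e(k)\le C$. For $|k|>1/\eta$ use $k^2\le a(k)/\eta$ and $\sum a(k)e(k)=B_0/2$.
\end{proof}

\section{On the Landau objection and the two halves of the hypothesis}\label{s8}

Theorem~\ref{tU} confirms for burgulence that the inertial range forgets the dissipation. Gao and Kuksin \cite{GK} showed that it does not forget the force: among the integer moments only the third may obey a law of Kolmogorov's form with a universal constant. Now that the constants $C_p$ are known to exist, this can be seen on them directly.

\begin{proposition}
Let $p>1$. The constant $C_p$ in \eqref{main} is a function of $\varepsilon^B$ alone if and only if $p=3$.
\end{proposition}

\begin{proof}
We know that $C_3=12\varepsilon^B$. Let $u^0$ be the stationary entropy solution and $m\ge2$ an integer. Then $m^{-1/3}u^0(m^{2/3}t,mx)$ is the stationary entropy solution for the force $m^{-1/3}\xi(m^{2/3}t,mx)$. This force has the form \eqref{xi} with the same $B_0$, and so with the same $\varepsilon^B$. Each shock is now repeated $m$ times, and its size is multiplied by $m^{-1/3}$. So $C_p$ is multiplied by $m^{1-p/3}$.
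\end{proof}

\begin{remark}
1) For $p\le1$ we have found the order of $S_{p,l}$, but not its asymptotic constant. These moments depend also on the smooth parts of the flow, which the 4/5-law does not see.

2) Our constants depend on $\kappa$ and $(M_j)$. So the results do not cover hyperviscosities whose order grows without bound as $\eta\to0$, which is the regime studied in \cite{F08}. Nor do we treat the symbols $\nu|k|^{2\alpha}$ with $\alpha<1$, for which the maximum principle is available.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AL} M. Avellaneda, F.-H. Lin, \emph{Compactness methods in the theory of homogenization}, Comm. Pure Appl. Math. 40 (1987).

\bibitem{Bor} A. Boritchev, \emph{Sharp estimates for turbulence in white-forced generalised Burgers equation}, Geom. Funct. Anal. 23 (2013).

\bibitem{BK} A. Boritchev, S. Kuksin, \emph{One-Dimensional Turbulence and the Stochastic Burgers Equation}, Math. Surveys Monogr. 255, AMS, 2021.

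\bibitem{CY} A. Chekhlov, V. Yakhot, \emph{Kolmogorov turbulence in a random-force-driven Burgers equation}, Phys. Rev. E 51 (1995).

\bibitem{DOW} C. De Lellis, F. Otto, M. Westdickenberg, \emph{Minimal entropy conditions for Burgers equation}, Quart. Appl. Math. 62 (2004), 687--700.

\bibitem{EKMS} W. E, K. Khanin, A. Mazel, Ya. Sinai, \emph{Invariant measures for Burgers equation with stochastic forcing}, Ann. of Math. 151 (2000).

\bibitem{EV} W. E, E. Vanden Eijnden, \emph{Statistical theory for the stochastic Burgers equation in the inviscid limit}, Comm. Pure Appl. Math. 53 (2000).

\bibitem{Fr} U. Frisch, \emph{Turbulence: The Legacy of A.\,N. Kolmogorov}, Cambridge University Press, 1995.

\bibitem{F08} U. Frisch, S. Kurien, R. Pandit, W. Pauls, S.\,S. Ray, A. Wirth, J.-Z. Zhu, \emph{Hyperviscosity, Galerkin truncation, and bottlenecks in turbulence}, Phys. Rev. Lett. 101 (2008), 144501.

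\bibitem{F13} U. Frisch, S.\,S. Ray, G. Sahoo, D. Banerjee, R. Pandit, \emph{Real-space manifestations of bottlenecks in turbulence spectra}, Phys. Rev. Lett. 110 (2013); arXiv:1206.0948.

\bibitem{GK} P. Gao, S. Kuksin, \emph{Weak and strong versions of the Kolmogorov 4/5-law for stochastic Burgers equation}, arXiv:2209.14288.

\bibitem{GO} L. Giacomelli, F. Otto, \emph{New bounds for the Kuramoto--Sivashinsky equation}, Comm. Pure Appl. Math. 58 (2005).

\bibitem{Ham} A. Hamzehloo, \emph{Structure-function exponents compatible with the four-fifths law and the onset of intermittency in Burgers flow}, arXiv:2612.26698.

\bibitem{LO} X. Lamy, F. Otto, \emph{On the regularity of weak solutions to Burgers' equation with finite entropy production}, arXiv:1704.07633.

\bibitem{Tad} E. Tadmor, \emph{Burgers' equation with vanishing hyper-viscosity}, Commun. Math. Sci. 2 (2004), 317--324.

\end{thebibliography}
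\end{document}
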